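\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quesone}{Question 1}
\newtheorem*{questwo}{Question 2}
\numberwithin{equation}{section}

\newcommand{\N}{\mathrm{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title[Normic bundles with prescribed obstructing subgroups]
{A direct construction of normic bundles with prescribed Brauer groups
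and prescribed obstructing subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{normic bundles, Brauer group, Hasse principle}

\begin{abstract}
Let $B_0\subset B$ be non-zero finite abelian groups. Over number fields with
enough roots of unity, Y.~Liang and Y.~Liu found normic bundles whose Brauer
group modulo constants is $B$, and on which a subgroup of $B$ obstructs the
Hasse principle exactly when it contains $B_0$.

We give a short proof of their theorem, valid over every number field. The
equation of the variety is written down by a single recursion.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ over a number field $k$ may have points in all
completions of $k$ and still have no rational point; it is then said to violate
the Hasse principle. Following Yu.~Manin \cite{Manin}, one attaches to each
subgroup $B\subset\Br(X)$ the set
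\[
X(\A_k)^B=\Big\{(M_v)\in X(\A_k)\ \Big|\ \sum_v\inv_v\, b(M_v)=0
\text{ for all } b\in B\Big\},
\]
which contains $X(k)$. If this set is empty although $X(\A_k)$ is not, then $B$
\emph{obstructs} the Hasse principle. This leads to two inverse problems for
(geometrically) rationally connected varieties.

\begin{quesone}
Which finite abelian groups occur as $\Br(X)$ modulo constant classes?
\end{quesone}

\begin{questwo}
Which of their subgroups occur as the smallest obstructing subgroup?
\end{questwo}

J.~Berg et al.\ \cite{Berg} constructed conic bundles on which the whole of a
given elementary abelian $2$-group is needed for the obstruction. Y.~Liang and
Y.~Liu \cite[Theorem 1.1]{LL} then answered both questions by proving the
following theorem, under the assumption that $k$ contains a primitive $n$-th
root of unity. The purpose of this paper is to give a simpler proof, which does
not need that assumption.

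\begin{thm}[Theorem \ref{main}]\label{intro}
Let $k$ be a number field, and let $0\neq B_0\subset B$ be finite abelian groups
killed by a positive integer $n$. There is a smooth projective geometrically
rational (hence rationally connected) $k$-variety $X$ with the following
properties.
\begin{enumerate}
\item The group $B$ embeds in $\Br(X)$, and maps isomorphically onto the
cokernel of $\Br(k)\to\Br(X)$.
\item A subgroup $B'\subset B$ satisfies $X(\A_k)^{B'}=\varnothing$ if and only
if it contains $B_0$. In particular $X(\A_k)\neq\varnothing$ and
$X(k)=\varnothing$.
\end{enumerate}
\end{thm}

As in \cite{LL}, the variety $X$ is a smooth projective model of an equation
\begin{equation}\tag{$\star$}\label{star}
\N_{K/k}(\mathbf z)=P(x)=P_1(x)\cdots P_{m+1}(x),
\end{equation}
with $K/k$ cyclic of degree $n$ and $P$ separable of degree divisible by $n$.
The proof in \cite{LL} has three stages. The Brauer group is computed from the
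fibres of a special model due to A.~V\'arilly-Alvarado and B.~Viray
\cite{VAVmodel}. The Hasse--Weil bound then yields an auxiliary bundle with
surjective evaluation maps at some places. Finally, this bundle is pulled back
along an endomorphism of $\mathbb P^1$, obtained by approximation, which
corrects the evaluation maps at all bad places while preserving the local points
and the Brauer group.

We need no special model, no point count and no pull-back. We take $K$ inside a
cyclotomic extension $k(\mu_q)$, and we define $P_i$ as the norm, from a suitable
subfield $k(\theta_i)$ of $K$, of
\[
1+p_i\,P_1\cdots P_{i-1}\cdot(H_i+q\theta_i).
\]
The prime number $p_i$ gives irreducibility, by Eisenstein's criterion. The
polynomial $H_i$, found by Lagrange interpolation, prescribes the local
invariants at the places dividing $q$. The main point is the factor
$P_1\cdots P_{i-1}$, borrowed from Euclid. It makes the $P_i$ pairwise coprime
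modulo \emph{every} prime, so that no bad place is left to be corrected.

Several ingredients come from earlier work. Encoding the obstruction by subsets
of the dual of $B$ is due to J.-L.~Colliot-Th\'el\`ene and B.~Poonen
\cite[Lemma 3.4]{CTP}. The subset used here, and the pattern in which the $P_i$
factor over $K$, are those of \cite[Lemma 5.3, Theorem 4.4]{LL}. Interpolation
over a finite field is used for the explicit conic bundles over $\Q$ in
\cite[Lemma 4.2, Section 8]{Berg}. Two factors generating the unit ideal already
appear in V.~Iskovskikh's surface $y^2+z^2=(3-x^2)(x^2-2)$, cf.\ \cite{Isk}.
For other computations of Brauer groups of normic bundles, see the papers of
V\'arilly-Alvarado and Viray \cite{VAVp}, D.~Wei \cite{Wei} and Y.~Liu
\cite{Liu}.

In Section \ref{secBr} we read off the Brauer group from the units of an affine
open subset. The equation is constructed in Section \ref{secPoly}, and its local
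invariants are computed in Section \ref{secMain}.

\section{Notation and preliminaries}

\subsection{Notation and conventions}

Throughout, $k$ has characteristic $0$, and $K/k$ is a cyclic extension of degree
$n\geq2$ with group $G$. We fix an isomorphism $\chi:G\to\frac1n\Z/\Z$, with
coboundary $\delta\chi\in\HH^2(G,\Z)$. For an invertible function $f\in k[V]^*$
on a $k$-variety $V$, let $(\chi,f)=f\smile\delta\chi\in\Br(V)$ be the class of
the associated cyclic algebra. We write $\overline{\Br}(V)$ for the cokernel of
$\Br(k)\to\Br(V)$.

If $k$ is a number field, $\OO$ is its ring of integers. For a finite place $v$,
the valuation ring and the residue field of $k_v$ are $\OO_v$ and $\F_v$, and a
bar denotes reduction.

\subsection{Preliminaries}

We collect the textbook facts about Brauer groups that will be used.

\subsubsection{Brauer groups of smooth varieties}
Let $X$ be a smooth integral $k$-variety. The following can be found in
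\cite[Chapters 1, 3, 6 and 10]{CTS}.
\begin{itemize}
\item[(B1)] $\Br(X)$ is the subgroup of $\Br(k(X))$ of classes whose residue
along every prime divisor $D\subset X$ is zero. The residue of $(\chi,f)$ along
$D$ is zero if $n\mid\ord_D(f)$.
\item[(B2)] If $X$ is projective and $k$-rational, then $\Br(k)\to\Br(X)$ is an
isomorphism.
\item[(B3)] If $k$ is a number field, the evaluation of a class of $\Br(X)$ on
$X(k_v)$ is locally constant, and $U(k_v)$ is dense in $X(k_v)$ for every dense
open $U\subset X$.
\end{itemize}

\subsubsection{Cyclic algebras}

\begin{lem}\label{HS}
If $V$ is a $k$-variety with $\Pic(V_K)=0$, there is an exact sequence
\[
0\to k[V]^*/\N_{K/k}(K[V]^*)\xrightarrow{\,(\chi,-)\,}\Br(V)\to\Br(V_K)^G
\to\HH^1(G,K[V]^*).
\]
In particular $\Br(k)\to\Br(K)^G$ is surjective, with kernel
$\{(\chi,c)\mid c\in k^*\}$.
\end{lem}

\begin{proof}
Since $\Pic(V_K)=0$, the Hochschild--Serre spectral sequence of $V_K\to V$ gives
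\[
0\to\HH^2(G,K[V]^*)\to\Br(V)\to\Br(V_K)^G\to\HH^3(G,K[V]^*).
\]
As $G$ is cyclic, cup product with $\delta\chi$ is an isomorphism of degree $2$
on Tate cohomology. For the last assertion take $V=\mathrm{Spec}(k)$ and use
Hilbert's Theorem 90.
\end{proof}

\subsubsection{Local norms}
Let $k$ be a number field and $c\in k_v^*$. Then $\inv_v(\chi,c)$ lies in
$\frac1n\Z/\Z$, and it vanishes if and only if $c$ is a norm from
$K\otimes_kk_v$. We need two cases, cf.\ \cite[Chapters V and XIV]{Serre}.
\begin{itemize}
\item[(N1)] If $v$ is finite and unramified in $K$, and $n\mid\ord_v(c)$, then
$\inv_v(\chi,c)=0$.
\item[(N2)] If $v$ is finite and totally ramified in $K$, and $n$ divides
$|\F_v^*|$, then a unit is a norm if and only if its reduction is an $n$-th
power. Hence there is a surjective homomorphism
$\varepsilon_v:\F_v^*\to\frac1n\Z/\Z$ with
$\inv_v(\chi,c)=\varepsilon_v(\bar c)$ for all $c\in\OO_v^*$.
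\end{itemize}

\section{Unramified Brauer groups of cyclic normic equations}\label{secBr}

Let $B=\bigoplus_{i=1}^m\Z/n_i\Z$ with $n_i\mid n$, and put $n_{m+1}=n$. For
$1\leq i\leq m+1$, let $L_i$ be the intermediate field of $K/k$ with
$[K:L_i]=n_i$. We consider the equation \eqref{star} under the following
hypothesis.
\begin{itemize}
\item[(P0)] The polynomial $P=P_1\cdots P_{m+1}$ is separable. For each $i$ we
have $n\mid\deg P_i$, and $P_i=\N_{L_i/k}(Q_i)$ for some $Q_i\in L_i[x]$ which is
irreducible over $K$.
\end{itemize}
Each $P_i$ is then irreducible over $k$, because it is separable and $G$ permutes
its irreducible factors over $K$ transitively.

Let $U\subset\mathbb A^{n+1}$ be the smooth variety
$\N_{K/k}(\mathbf z)=P(x)\neq0$. By a \emph{smooth projective model} of
\eqref{star} we mean any smooth projective variety containing $U$ as a dense open
subset. Such models exist by Hironaka's theorem.

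The next statement is essentially a special case of \cite[Theorem 4.1]{LL}. We
prove it directly by descent from $K$; the first step in the proof of
surjectivity is used for conic bundles in \cite[Theorem 6.5(a)]{Berg}.

\begin{prop}\label{brauer}
Assume \textup{(P0)}, and let $X$ be a smooth projective model of \eqref{star}.
Then $X_K$ is $K$-rational, the classes $b_i=(\chi,P_i)$ lie in $\Br(X)$, and
\[
B\longrightarrow\Br(X),\qquad (t_1,\dots,t_m)\longmapsto\sum_{i=1}^m t_ib_i
\]
is a well-defined homomorphism inducing an isomorphism
$B\simeq\overline{\Br}(X)$.
\end{prop}

\begin{proof}
Over $K$ the norm form is a product of $n$ independent linear forms $z_\sigma$
($\sigma\in G$), permuted simply transitively by $G$. Eliminating one of them, we
see that $K[U]$ is a ring of Laurent polynomials over $K[x,1/P]$ in the $n-1$
others. So $U_K$ is an open subset of $\mathbb A^n_K$. Thus $\Pic(U_K)=0$, the
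variety $X_K$ is rational, and $\Br(X_K)=\Br(K)$ by (B2).

The group $K[U]^*$ is generated by $K^*$, the $z_\sigma$ and the conjugates of
the $Q_i$. Therefore
\begin{equation}\label{norms}
\N_{K/k}(K[U]^*)=\big\langle\,\N_{K/k}(K^*),\ P,\ P_1^{n_1},\dots,
P_{m+1}^{n_{m+1}}\,\big\rangle .
\end{equation}
If $f\in k[U]^*$, then $f^n=\N_{K/k}(f)$ is a function of $x$ alone, and hence so
is the Laurent monomial $f$. Therefore
\begin{equation}\label{units}
k[U]^*=k[x,1/P]^*=k^*\times P_1^{\Z}\times\cdots\times P_{m+1}^{\Z}.
\end{equation}
By \eqref{norms} we have $n_ib_i=0$ and $b_1+\cdots+b_{m+1}=0$ in $\Br(U)$.

\emph{The $b_i$ are unramified.} Let $D\subset X$ be a prime divisor. If
$\ord_D(x)<0$, then $n$ divides $\ord_D(P_i)=\deg(P_i)\,\ord_D(x)$ for all $i$.
If $\ord_D(x)\geq0$, then $\ord_D(P_i)\neq0$ for at most one $i$, as the $P_i$
are pairwise coprime. In both cases at most one $b_i$ has a non-zero residue along
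$D$. Since their sum is zero, none has. By (B1) the $b_i$ lie in $\Br(X)$, and
the homomorphism is well defined.

\emph{Surjectivity.} Let $\alpha\in\Br(X)$. Its image $\alpha_K$ lies in
$\Br(X_K)^G=\Br(K)^G$. By Lemma \ref{HS}, after subtracting a constant class we
may assume $\alpha_K=0$. The same lemma for $V=U$ gives $\alpha=(\chi,f)$ with
$f\in k[U]^*$. By \eqref{units} and the relation $b_{m+1}=-(b_1+\cdots+b_m)$, the
class $\alpha$ is a constant plus a combination of $b_1,\dots,b_m$.

\emph{Injectivity.} Suppose that $\sum_{i=1}^m t_ib_i$ is the image of
$\gamma\in\Br(k)$. Then $\gamma$ vanishes in $\Br(X_K)=\Br(K)$, so
$\gamma=(\chi,c)$ with $c\in k^*$. By Lemma \ref{HS}, the function
$c^{-1}\prod_{i=1}^mP_i^{t_i}$ belongs to the group \eqref{norms}. Comparing
exponents, we find an integer $s$ with $t_i\equiv s\pmod{n_i}$ for $i\leq m$ and
$0\equiv s\pmod{n_{m+1}}$. As $n_{m+1}=n$, we get $n_i\mid t_i$ for all
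$i\leq m$.
\end{proof}

\section{Polynomials with prescribed local invariants}\label{secPoly}

From now on $k$ is a number field. We keep the group $B$ and the integers $n_i$
of the previous section, and we choose $K$ and $P$.

\subsection{The cyclic extension}\label{field}

Let $r\geq1$; the case $r=1$ suffices for Theorem \ref{intro}. Choose distinct
primes $\ell_1,\dots,\ell_r>|B|$ which split completely in $k(\mu_{2n})$, so that
$\ell_t\equiv1\pmod{2n}$. Put $q=\ell_1\cdots\ell_r$, and let $S$ be the set of
places of $k$ dividing $q$. Choose a character
\[
\Gal(\Q(\mu_q)/\Q)=(\Z/q\Z)^*=\prod_{t=1}^r\F_{\ell_t}^*
\longrightarrow\tfrac1n\Z/\Z
\]
which is surjective on each factor. Let $\chi$ be its restriction to the absolute
Galois group of $k$, and let $K/k$ be the cyclic extension cut out by $\chi$. It
has the following properties.
\begin{itemize}
\item If $v\mid\ell_t$, then $k_v=\Q_{\ell_t}$, and the inertia group at $v$ maps
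onto the factor $\F_{\ell_t}^*$. So $K/k$ has degree $n$ and is totally ramified
at each $v\in S$, and (N2) applies there.
\item Finite places outside $S$ are unramified in $K$, and those above a prime
number congruent to $1$ modulo $q$ split completely.
\item Archimedean places split completely, since $-1$ is an $n$-th power modulo
$q$.
\end{itemize}

\subsection{The recursion}

\begin{prop}\label{poly}
For $v\in S$ and $1\leq i\leq m+1$, let $\rho_{v,i}:\F_v\to\frac1{n_i}\Z/\Z$ be
any map. There exist polynomials $P_1,\dots,P_{m+1}\in\OO[x]$ satisfying
\textup{(P0)}, and a prime number $p$ which is a primitive root modulo each
$\ell_t$, such that
\begin{itemize}
\item[\textup{(P1)}] $P_j\equiv1\pmod{P_i}$ in $\OO[x]$ whenever $i<j$;
\item[\textup{(P2)}] for $v\in S$ and $c\in\F_v$, we have $P_i(c)\neq0$ and
$\varepsilon_v(P_i(c))=\rho_{v,i}(c)$;
\item[\textup{(P3)}] the leading coefficients of $P_1,\dots,P_m$ and of
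$p^{-1}P_{m+1}$ are products of prime numbers congruent to $1$ modulo $q$;
\item[\textup{(P4)}] $P(0)$ is coprime to $p$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $P_1,\dots,P_{i-1}$ have been constructed, and let $R$ be their
product ($R=1$ if $i=1$). By (P2), $R$ has no root in $\F_v$ for $v\in S$; in
particular $R(0)\neq0$. Put $e=n/n_i=[L_i:k]$. We make three choices.

First, by Dirichlet's theorem, choose a prime number $p_i$ which is congruent to
$1$ modulo $q$ if $i\leq m$, and is a primitive root modulo each $\ell_t$ if
$i=m+1$. Take it large enough to be unramified in $K/\Q$ and coprime to both
$R(0)$ and the leading coefficient of $R$. The prime $p$ of the statement is
$p_{m+1}$.

Second, as $\varepsilon_v$ is surjective, there are maps
$\varphi_v:\F_v\to\F_v^*$ with $\varepsilon_v(\varphi_v(c)^e)=\rho_{v,i}(c)$. By
Lagrange interpolation and the Chinese remainder theorem, choose a monic
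$H_i\in\OO[x]$ of degree $nq$ such that
\[
1+p_iR(c)H_i(c)=\varphi_v(c)\qquad\text{for all }v\in S\text{ and }c\in\F_v.
\]
This is possible because $p_iR(c)\neq0$ in $\F_v$ and $nq\geq|\F_v|$.

Third, choose an algebraic integer $\theta_i$ with $L_i=k(\theta_i)$. Now set
\[
Q_i=1+p_iR\cdot(H_i+q\theta_i),\qquad P_i=\N_{L_i/k}(Q_i).
\]

We have $Q_i\equiv1\pmod{p_i}$, and the leading coefficient of $Q_i$ has
valuation $1$ at any prime of $K$ above $p_i$. Eisenstein's criterion, applied to
the reciprocal polynomial, shows that $Q_i$ is irreducible over $K$. Its $e$
conjugates are distinct and have the same leading coefficient, so $P_i$ is
separable. The degree of $P_i$ is $e(\deg R+nq)$, a multiple of $n$. Its leading
coefficient is that of $(p_iR)^e$. This gives (P3), since $e=1$ when $i=m+1$.

Expanding the norm, we obtain in $\OO[x]$ the congruence
\[
P_i\equiv(1+p_iRH_i)^e\pmod{q\,p_iR}.
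\]
Modulo $R$ it gives (P1); hence $P$ is separable and (P0) holds. Modulo $q$ it
gives (P2). For $i=m+1$ it gives $P(0)\equiv R(0)\pmod p$, whence (P4).
\end{proof}

\section{Subgroups precisely obstructing the Hasse principle}\label{secMain}

We can now prove the result announced in the introduction.

\begin{thm}\label{main}
Let $k$ be a number field, and let $0\neq B_0\subset B$ be finite abelian groups
killed by $n$. There are a cyclic extension $K/k$ of degree $n$ and a separable
$P\in k[x]$ of degree divisible by $n$ such that every smooth projective model
$X$ of \eqref{star} is geometrically rational and has the following properties.
\begin{enumerate}
\item There is an embedding $B\hookrightarrow\Br(X)$ which induces
$B\simeq\overline{\Br}(X)$.
\item A subgroup $B'\subset B$ satisfies $X(\A_k)^{B'}=\varnothing$ if and only
if it contains $B_0$.
\end{enumerate}
\end{thm}

\subsection{A refinement}

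Let $\widehat B=\mathrm{Hom}(B,\Q/\Z)$. An embedding $B\hookrightarrow\Br(X)$
defines, for each place $v$, an evaluation map
\[
\lambda_v:X(k_v)\longrightarrow\widehat B,\qquad
M\longmapsto\big(b\mapsto\inv_v\,b(M)\big).
\]
We prescribe the images of all these maps. The next statement is
\cite[Theorem 5.4]{LL} without the assumption on roots of unity; for $n=2$ it
goes back to \cite[Theorem 7.1]{Berg}.

\begin{thm}\label{refinement}
Let $k$ be a number field, $B$ a finite abelian group killed by $n\geq2$, and
$\Lambda_1,\dots,\Lambda_r$ non-empty subsets of $\widehat B$, where $r\geq1$.
There are a cyclic extension $K/k$ of degree $n$, a separable $P\in k[x]$ of
degree divisible by $n$, and distinct finite places $w_1,\dots,w_r$ prime to $n$,
such that every smooth projective model $X$ of \eqref{star} is geometrically
rational and has the following properties.
\begin{enumerate}
\item There is an embedding $B\hookrightarrow\Br(X)$ which induces
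$B\simeq\overline{\Br}(X)$.
\item We have $\im(\lambda_{w_t})=\Lambda_t$ for $1\leq t\leq r$, and
$\im(\lambda_v)=\{0\}$ for every other place $v$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{refinement}]
Take $r=1$, and let $\Lambda_1$ be the set of characters of $B$ which are
non-zero on $B_0$. It is non-empty since $B_0\neq0$. The map
$\sum_v\lambda_v:X(\A_k)\to\widehat B$ has image $\Lambda_1$. So $X(\A_k)^{B'}$
is non-empty if and only if some character of $B$ vanishes on $B'$ but not on
$B_0$. The characters of $B/B'$ separate its elements, so this happens if and
only if $B_0\not\subset B'$.
\end{proof}

\subsection{Proof of the refinement}

\begin{proof}[Proof of Theorem \ref{refinement}]
Write $B=\bigoplus_{i=1}^m\Z/n_i\Z$, so that
$\widehat B=\bigoplus_{i=1}^m\frac1{n_i}\Z/\Z$. Take $K$ as in Section
\ref{field}, and choose a place $w_t$ of $k$ above each $\ell_t$. For $v\in S$,
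put $\Lambda_v=\Lambda_t$ if $v=w_t$, and $\Lambda_v=\{0\}$ if $v$ is none of the
$w_t$. Since $|\F_v|>|B|$, we can choose a surjection
\[
(\rho_{v,1},\dots,\rho_{v,m}):\F_v\longrightarrow\Lambda_v .
\]
Put $\rho_{v,m+1}=-(\rho_{v,1}+\cdots+\rho_{v,m})$. Let $P_1,\dots,P_{m+1}$ and
$p$ be given by Proposition \ref{poly}, and let $X$ be a smooth projective model
of \eqref{star}. Proposition \ref{brauer} shows that $X$ is geometrically
rational and satisfies (1).

To prove (2), fix a place $v$. For $x\in k_v$ with $P(x)\neq0$, put
$\beta_i(x)=\inv_v(\chi,P_i(x))$. Call such an $x$ \emph{admissible} if it is the
coordinate of a point of $U(k_v)$, that is, if
\[
\inv_v(\chi,P(x))=\beta_1(x)+\cdots+\beta_{m+1}(x)=0 .
\]
By (B3),
\[
\im(\lambda_v)=\{(\beta_1(x),\dots,\beta_m(x))\mid x\text{ admissible}\}.
\]

\smallskip
\noindent\textbf{Places in $S$.}
If $x\in\OO_v$, then $\beta_i(x)=\rho_{v,i}(\bar x)$ by (P2) and (N2). So every
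$x\in\OO_v$ is admissible, and these $x$ yield exactly the elements of
$\Lambda_v$. If $x\notin\OO_v$, then $P(x)/x^{\deg P}$ is a unit with reduction
$\bar p$, by (P3). As $n\mid\deg P$ and $\bar p$ generates $\F_v^*$, we get
$\inv_v(\chi,P(x))=\varepsilon_v(\bar p)\neq0$, so $x$ is not admissible. Hence
$\im(\lambda_v)=\Lambda_v$.

\smallskip
\noindent\textbf{Places which split completely in $K$.}
All the $\beta_i$ vanish identically, so $\im(\lambda_v)=\{0\}$.

\smallskip
\noindent\textbf{The remaining places.}
Such a place $v$ is finite and unramified in $K$, so (N1) applies. It divides no
prime number congruent to $1$ modulo $q$, so the leading coefficients listed in
(P3) are units at $v$.

An admissible $x$ exists. Indeed, if $v\mid p$, then $P(0)$ is a unit by (P4),
and we take $x=0$. If $v\nmid p$, we take any $x\notin\OO_v$, for then
$\ord_v(P(x))=\deg(P)\,\ord_v(x)$ is divisible by $n$.

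Now let $x$ be any admissible element. If $x\notin\OO_v$ and $i\leq m$, then $n$
divides $\ord_v(P_i(x))=\deg(P_i)\,\ord_v(x)$, so $\beta_i(x)=0$. If
$x\in\OO_v$, then by (P1) at most one of $P_1(x),\dots,P_{m+1}(x)$ is a non-unit.
So at most one $\beta_i(x)$ is non-zero, and since their sum is zero, they all
vanish. Hence $\im(\lambda_v)=\{0\}$.
\end{proof}

\end{document}
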